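\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\Dal}{\partial_t^\alpha}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The Energy of Time-Fractional Phase-Field Equations Can Increase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the question whether the free energy decreases along the solutions of the Allen--Cahn, Cahn--Hilliard and molecular beam epitaxy equations with a Caputo derivative of order $\al\in(0,1)$ in time. For every $\al$ the answer is negative, already for smooth and arbitrarily small initial data. Hence no convergent time stepping scheme, of Crank--Nicolson type or otherwise, can dissipate the energy for all data. The failure occurs near every nondegenerate saddle point that satisfies an explicit nonlinearity condition, and it persists if the energy is replaced by any other nondegenerate functional of the current state. For $\al>2/3$, an Allen--Cahn solution can even climb out of a potential well, and its energy can approach its limit from below. We also give a counterexample with an analytic, strictly convex energy on $\mathbb R^2$.
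\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^d$ ($d\le 3$) or the torus $(\mathbb R/2\pi\mathbb Z)^d$, and let $\ve>0$. We study the time-fractional Allen--Cahn, Cahn--Hilliard and molecular beam epitaxy equations
\begin{align}
 \Dal u&=\ve^2\Delta u+u-u^3,\label{eqn:AC}\\
 \Dal u&=-\Delta(\ve^2\Delta u+u-u^3),\label{eqn:CH}\\
 \Dal u&=-\ve^2\Delta^2u+\nabla\cdot F'(\nabla u),\label{eqn:MBE}
\end{align}
with $u(0)=v$. In \eqref{eqn:MBE}, $F(p)=\frac14(|p|^2-1)^2$ or $F(p)=-\frac12\ln(1+|p|^2)$. The Caputo derivative of order $\al\in(0,1)$ is
\[
 \Dal u(t)=\int_0^t\omega(t-s)u'(s)\,ds,\qquad \omega(t):=\frac{t^{-\al}}{\Gamma(1-\al)}.
\]
These equations are fractional gradient flows of the energies
\[
 \En(u)=\int_\Omega\frac{\ve^2}2|\nabla u|^2+\frac14(u^2-1)^2\,dx\quad\text{and}\quad
 \En(u)=\int_\Omega\frac{\ve^2}2|\Delta u|^2+F(\nabla u)\,dx,
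\]
the first for \eqref{eqn:AC} and \eqref{eqn:CH}, the second for \eqref{eqn:MBE}.

For $\al=1$, the Crank--Nicolson method has two attractive properties. It is of second order and, with a difference quotient in the nonlinear term, it reproduces the decay of the energy \cite{DuNicolaides}. Jin, Li and Zhou \cite{JLZ-CN} carried the first property over to linear subdiffusion with nonsmooth data; see \cite{JLZ-BDF,JLZ-nonlinear} for higher orders and for nonlinear problems. The second property leads to a question about the equation itself:
\begin{equation}\label{eqn:law}
 \text{is }\ \En(u(t_2))\le \En(u(t_1))\ \text{ whenever }\ t_1<t_2\,?
\end{equation}
The answer is yes for linear equations, and simulations of \eqref{eqn:AC}--\eqref{eqn:MBE} show monotone energy curves \cite{TangYuZhou,DuYangZhou}. Tang, Yu and Zhou \cite{TangYuZhou} proved $\En(u(t))\le\En(v)$. Quan, Tang and Yang \cite{QuanTangYang} obtained the fractional law $\Dal\En(u(t))\le0$ and the decay of a time-averaged energy. Decreasing energies that contain a history term were found in \cite{LiaoTangZhou,FritzKhristenkoWohlmuth,QuanTangWangYang}, in \cite{LiaoTangZhou} together with a Crank--Nicolson type scheme. Convex energies are studied in \cite{LiSalgado}. None of these works decides \eqref{eqn:law}. The closest result is that of Fritz \cite{Fritz}, who recently gave a counterexample in the class of semiconvex energies. To our knowledge, \eqref{eqn:law} has remained open for the phase-field equations themselves, and also for convex energies.

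We show that \eqref{eqn:law} is false for all three equations. The reason is as follows. The state $u=0$ is a saddle point of $\En$, and for a solution that lingers near it, the memory acts at late times as a small force $\omega(t)v$. The nonlinearity bends the stable manifold, so the initial value $v$ of such a solution has a component along an unstable direction. The solution therefore rests at a distance of order $t^{-\al}$ from the ridge of the energy, on the side opposite to $v$. After a slight change of $v$, the memory pulls it over the ridge at a late time $T$ of our choice. The climb takes a time of order one and gains energy of order $T^{-2\al}$, while the other modes lose only $o(T^{-2\al})$.

This gives three groups of results. First, for every $\al\in(0,1)$ we construct solutions $u_T$ with small initial data such that
\[
 \lim_{T\to\infty}T^{2\al}\big(\En(u_T(T+s))-\En(0)\big)=C_1-C_2(1-e^{\lambda s})^2,\qquad s\le0,
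\]
with $C_2,\lambda>0$ (Theorem \ref{thm:main}). The right-hand side is strictly increasing in $s$. On the torus this covers every $\ve$ for which the state $u=0$ is linearly unstable. It follows that no convergent scheme dissipates the energy (Corollary \ref{cor:schemes}). Second, the natural weakenings of \eqref{eqn:law} fail too. No nondegenerate functional of $u(t)$ alone is a Lyapunov functional (Theorem \ref{thm:lyapunov}), so the history terms in \cite{LiaoTangZhou,FritzKhristenkoWohlmuth,QuanTangWangYang} cannot be dispensed with. The law $\partial_t^\beta\En(u(t))\le0$ fails for $2\al<\beta<1$ (Theorem \ref{thm:beta}). For $\al>2/3$, potential wells do not trap solutions (Theorem \ref{thm:well}). Third, convexity of the energy does not restore \eqref{eqn:law} (Theorem \ref{thm:convex}).

Our construction adapts the Lyapunov--Perron method, which Cong, Doan, Siegmund and Tuan \cite{CongDoanSiegmundTuan} developed for fractional differential equations. It also uses the familiar $t^{-\al}$ decay of subdiffusion \cite{SakamotoYamamoto}. That distinct trajectories of a fractional system can meet was shown in \cite{CongTuan}. The new ingredients are the profile of the solutions that leave the saddle late, and the link between this profile and the curvature of the stable manifold.

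Section \ref{sec:flow} places the three equations in a common framework. Section \ref{sec:analysis} contains the analysis near the saddle point, and Section \ref{sec:examples} gives explicit examples. We write $c$ for positive constants that do not depend on $t$ or $T$.

\section{The fractional gradient flow}\label{sec:flow}

\subsection{Abstract setting}
Let $H$ be a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$. Let $B$ be a self-adjoint operator with an orthonormal basis of eigenvectors $\fy_j$ and eigenvalues $\mu_1\le\mu_2\le\dots\to\infty$. With $x_j=\langle x,\fy_j\rangle$, we define the spaces $V\subset H\subset W$ by the norms
\[
 \|x\|^2=\sum_j(1+|\mu_j|)x_j^2\quad\text{and}\quad \|x\|_W^2=\sum_j(1+|\mu_j|)^{-1/2}x_j^2 ,
\]
respectively. We consider an energy $\En(u)=\En(0)+\frac12\langle Bu,u\rangle+G(u)$ on $V$ and, with $N=G'$, the flow
\begin{equation}\label{eqn:flow}
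 \Dal u+Bu+N(u)=0,\qquad u(0)=v.
\end{equation}
As usual, a solution is a continuous function with values in $V$ such that, for every $j$,
\begin{equation}\label{eqn:mild}
 u_j(t)=E_{\al,1}(-\mu_jt^\al)v_j-\int_0^t(t-s)^{\al-1}E_{\al,\al}(-\mu_j(t-s)^\al)N_j(u(s))\,ds,
\end{equation}
where $E_{\al,b}(z)=\sum_{n\ge0}z^n/\Gamma(\al n+b)$ is the Mittag-Leffler function.

\begin{assumption}\label{ass}
\begin{itemize}
\item[\rm(i)] $N$ is a $C^\infty$ map from a neighborhood of $0$ in $V$ into $W$, with $N(0)=0$ and $N'(0)=0$.
\item[\rm(ii)] $\mu_k<0<\mu_{k+1}$ for some $k\ge1$. We denote by $P$ the orthogonal projection onto $V_u=\mathrm{span}\{\fy_1,\dots,\fy_k\}$, and set $V_s=(I-P)V$.
\item[\rm(iii)] The Taylor series at $0$ of the restriction of $PN$ to $V_s$ is not zero. That is, there are $m\ge2$ and a bounded symmetric $m$-linear map $N_m\ne0$ from $V_s^m$ to $V_u$ such that
\[
 PN(w)=N_m(w,\dots,w)+O(\|w\|^{m+1}),\qquad w\in V_s.
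\]
\end{itemize}
\end{assumption}

Condition (ii) says that $0$ is a nondegenerate saddle point. For analytic $N$, condition (iii) says that the stable subspace is not invariant under $N$. Some condition of this kind is needed, since for $N=0$ every term of $\frac12\sum_j\mu_jv_j^2E_{\al,1}(-\mu_jt^\al)^2$ is nonincreasing. Under (i), solutions are unique and depend continuously on $v$, by \eqref{eqn:op} below and the fractional Gronwall inequality.

\subsection{The phase-field equations}

\begin{lemma}\label{lem:models}
Assumption \ref{ass} holds with $m=3$ in the following cases.
\begin{itemize}
\item[\rm(a)] $\Omega$ is a bounded Lipschitz domain. The equation is \eqref{eqn:AC} with a homogeneous Neumann or Dirichlet condition, or \eqref{eqn:CH} with homogeneous Neumann conditions and mean zero. The number $\ve^{-2}$ is not an eigenvalue of $-\Delta$ on the corresponding space, and it exceeds the smallest one.
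\item[\rm(b)] $\Omega$ is the torus, and the flow is restricted to a suitable invariant subspace. The equation is \eqref{eqn:AC} with any $\ve>0$, or \eqref{eqn:CH} or \eqref{eqn:MBE} with any $\ve\in(0,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
For \eqref{eqn:AC}, take $H=L^2(\Omega)$ and $B=-\ve^2\Delta-1$, so that $V$ is $H^1(\Omega)$ or $H_0^1(\Omega)$. For \eqref{eqn:CH}, let $V$ be the mean zero subspace of $H^1(\Omega)$, let $H$ be its dual with the inner product $((-\Delta)^{-1}\cdot,\cdot)_{L^2}$, and take $B=\ve^2\Delta^2+\Delta$. In both cases $N_j(u)=\int_\Omega u^3\fy_j\,dx$ and $\|N(u)\|_W\le c\|u^3\|_{L^2}$. Hence (i) follows from $H^1(\Omega)\subset L^6(\Omega)$.

For \eqref{eqn:MBE}, let $H$ be the mean zero subspace of $L^2(\Omega)$ and $B=\ve^2\Delta^2+\Delta$. The norms of $V$ and $W$ are then equivalent to those of $H^2$ and $H^{-1}$. We have $N(u)=-\nabla\cdot(F'(\nabla u)+\nabla u)$, where $F'(p)+p=|p|^2p+O(|p|^5)$. Only functions of $x_1$ will be used, and for these (i) follows from the one-dimensional embedding $H^1\subset L^\infty$. For all three equations, $\mu_j$ has the sign of $\ve^2\kappa_j-1$, where $\kappa_j$ is the corresponding eigenvalue of $-\Delta$.

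In case (a), condition (ii) holds by hypothesis. Choose $\chi\in C_c^\infty(\Omega)$ with $\int_\Omega\chi^3\fy_1\,dx\ne0$, and let $w_n=\chi\,(\cos nx_1+\cos2nx_1)$. Then $w_n$ is bounded in $L^\infty$, tends weakly to zero in $L^2$, and
\[
 \int_\Omega w_n^3\fy_1\,dx\to\frac34\int_\Omega\chi^3\fy_1\,dx.
\]
Subtract from $w_n$ its $L^2$ projection onto $V_u$ and, for \eqref{eqn:CH}, its mean. These finite-dimensional corrections tend to zero in $L^6$. We thus obtain $w\in V_s$ with $\int_\Omega w^3\fy_1\,dx\neq0$, which is (iii).

In case (b), write $y=nx_1$ with a positive integer $n$. For \eqref{eqn:AC}, choose $n>1/\ve$ and restrict to the closed span of $\cos jy$, $j\ge0$. This space is invariant. The mode $j=0$ has a negative eigenvalue and all others have positive ones. Condition (iii) follows from $\int_0^{2\pi}\cos^2y\,\cos2y\,dy\ne0$.

For \eqref{eqn:CH} and \eqref{eqn:MBE}, let $n$ be the largest integer with $\ve n<1$, and restrict to the closed span of $\cos jy$ with $j$ odd. This space is invariant because the nonlinearities are odd. Since $3n>n+1\ge1/\ve$, the mode $j=1$ has a negative eigenvalue and all others have positive ones. Condition (iii) follows from
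\[
 \int_0^{2\pi}\cos^23y\,\cos5y\,\cos y\,dy=\int_0^{2\pi}\sin^23y\,\sin5y\,\sin y\,dy=\frac\pi4 .\qedhere
\]
\end{proof}

\section{Analysis near the saddle point}\label{sec:analysis}
Assumption \ref{ass} is in force in this section.

\subsection{Solution representations}
We use two standard facts. The functions $E_{\al,1}(-x)$ and $E_{\al,\al}(-x)$ are positive and decreasing for $x\ge0$ \cite{GKMR}. Moreover, as $x\to+\infty$ \cite[Theorems 1.3 and 1.4]{Podlubny},
\begin{equation}\label{eqn:ML}
\begin{aligned}
 E_{\al,b}(-x)&=\frac{x^{-1}}{\Gamma(b-\al)}+O(x^{-2}),\\
 E_{\al,b}(x)&=\frac1\al x^{(1-b)/\al}e^{x^{1/\al}}-\frac{x^{-1}}{\Gamma(b-\al)}+O(x^{-2}),
\end{aligned}
\end{equation}
where $1/\Gamma(0)=0$. On $V_u$, define $\Lambda\fy_j=\lambda_j\fy_j$ with $\lambda_j=|\mu_j|^{1/\al}$. We remove the growing exponentials from the kernels in \eqref{eqn:mild}, and let $S(t)$ and $R(t)$ be the diagonal operators with entries
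\begin{align*}
 S_j(t)&=E_{\al,1}(-\mu_jt^\al)-\al^{-1}e^{\lambda_jt}\,\mathbf 1_{j\le k},\\
 R_j(t)&=t^{\al-1}E_{\al,\al}(-\mu_jt^\al)-\al^{-1}\lambda_j^{1-\al}e^{\lambda_jt}\,\mathbf 1_{j\le k}.
\end{align*}
By \eqref{eqn:ML}, for all $j$ and $t>0$, with $x=|\mu_j|t^\al$ and $c$ depending only on $\al$,
\begin{equation}\label{eqn:entries}
 |S_j(t)|\le\frac c{1+x},\qquad \Big|S_j(t)-\frac{\omega(t)}{\mu_j}\Big|\le\frac c{x^2},\qquad |R_j(t)|\le\frac{c\,t^{\al-1}}{(1+x)^2}.
\end{equation}
The $\mu_j$ are bounded away from zero, and $\|R(t)\|_{W\to V}=\sup_j(1+|\mu_j|)^{3/4}|R_j(t)|$. Therefore
\begin{equation}\label{eqn:op}
\begin{gathered}
 \|S(t)\|_{V\to V}\le c(1+t)^{-\al},\qquad \|S(t)-\omega(t)B^{-1}\|_{V\to V}\le ct^{-2\al},\\
 \|R(t)\|_{W\to V}\le c\min(t^{\al/4-1},t^{-1-\al}).
\end{gathered}
\end{equation}

Let $T\in[1,\infty]$. For a bounded continuous function $f$ on $[0,T]$ with values in $W$, put
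\begin{align*}
 (L_Tf)(t)&=-\int_0^tR(t-s)f(s)\,ds+\al^{-1}\Lambda^{1-\al}\int_t^Te^{(t-s)\Lambda}Pf(s)\,ds,\\
 (K_Tf)(t)&=S(t)\Lambda^{1-\al}\int_0^Te^{-s\Lambda}Pf(s)\,ds+(L_Tf)(t).
\end{align*}
Given $w\in V_s$ and $\xi\in V_u$, we shall solve
\begin{equation}\label{eqn:FP}
 u(t)=S(t)w+\omega(T)\big(\al S(t)e^{-T\Lambda}+e^{(t-T)\Lambda}\big)\xi+(K_TN(u))(t),\qquad 0\le t\le T.
\end{equation}
For $T=\infty$, the interval is $[0,\infty)$ and all terms containing $\xi$ are omitted. We write $\tn{u}_\theta=\sup_{t\le T}(1+t)^\theta\|u(t)\|$, and use the same symbol with the norm of $W$ for $f$ and $N(u)$.

\begin{lemma}\label{lem:rep}
For $\theta\in\{0,\al\}$ we have $\tn{K_Tf}_\theta\le c\tn f_\theta$. Every continuous solution $u$ of \eqref{eqn:FP} with $\tn{N(u)}_{2\al}<\infty$ solves \eqref{eqn:flow} with the initial value
\begin{equation}\label{eqn:v}
 v=w+\Lambda^{1-\al}\int_0^Te^{-s\Lambda}PN(u(s))\,ds+\al\,\omega(T)e^{-T\Lambda}\xi,
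\end{equation}
and for $1\le t\le T$ it satisfies
\begin{equation}\label{eqn:asym}
 \big\|u(t)-\omega(t)B^{-1}v-\omega(T)e^{(t-T)\Lambda}\xi\big\|\le ct^{-2\al}\big(\|v\|+\tn{N(u)}_{2\al}\big).
\end{equation}
\end{lemma}
\begin{proof}
We claim that $\tn{L_Tf}_\theta\le c\tn f_\theta$ for $0\le\theta\le2\al$. Both kernels in $L_T$ are integrable. This settles the case $t\le2$ and, for $t>2$, the contribution of $s\ge t/2$. By \eqref{eqn:op} and $\theta<1+\al$, the remaining contribution is at most
\[
 c\,\tn f_\theta\,t^{-1-\al}\int_0^{t/2}(1+s)^{-\theta}ds\le c\,\tn f_\theta\,t^{-\theta}.
\]
The claim follows, and together with \eqref{eqn:op} it gives the bound on $K_T$.

With $v$ defined by \eqref{eqn:v}, equation \eqref{eqn:FP} reads
\begin{equation}\label{eqn:FP2}
 u(t)=S(t)v+\omega(T)e^{(t-T)\Lambda}\xi+(L_TN(u))(t).
\end{equation}
By \eqref{eqn:v}, the term with $\xi$ and the integral over $(t,T)$ add up to
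\[
 \al^{-1}e^{t\Lambda}\Big(Pv-\Lambda^{1-\al}\int_0^te^{-s\Lambda}PN(u(s))\,ds\Big).
\]
This is exactly the part of \eqref{eqn:mild} that was removed in the definition of $S$ and $R$, so $u$ satisfies \eqref{eqn:mild}. Finally, \eqref{eqn:asym} follows from \eqref{eqn:FP2}, \eqref{eqn:op} and the claim with $\theta=2\al$.
\end{proof}

We can now describe the solutions that leave the saddle point at a prescribed late time.

\begin{proposition}\label{prop:profile}
There is $\delta_0>0$ such that, for $\|w\|,\|\xi\|\le\delta_0$ and $T\in[1,\infty]$, equation \eqref{eqn:FP} has a solution $u_T$ with $\tn{u_T}_\al\le c(\|w\|+\|\xi\|)$. Its initial value $v_T$ lies in $w+V_u$. As $T\to\infty$, it converges to
\[
 v_\infty=w+h(w),\qquad h(w):=\Lambda^{1-\al}\int_0^\infty e^{-s\Lambda}PN(u_\infty(s))\,ds,
\]
which does not depend on $\xi$. Furthermore, for every $s\le0$,
\begin{equation}\label{eqn:profile}
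 \lim_{T\to\infty}\frac{u_T(T+s)}{\omega(T)}=B^{-1}v_\infty+e^{s\Lambda}\xi\qquad\text{in }V.
\end{equation}
\end{proposition}
\begin{proof}
Near $0$ we have
\begin{equation}\label{eqn:lip}
 \|N(u)-N(\tilde u)\|_W\le c(\|u\|+\|\tilde u\|)\|u-\tilde u\|.
\end{equation}
Since $\omega(T)(1+t)^\al\le c$ for $t\le T$, the terms in \eqref{eqn:FP} that do not contain $u$ have $\tn{\cdot}_\al$-norm at most $c_1(\|w\|+\|\xi\|)$. Let $\delta_0$ be small. By Lemma \ref{lem:rep} and \eqref{eqn:lip}, the right-hand side of \eqref{eqn:FP} maps the ball $\tn u_\al\le2c_1(\|w\|+\|\xi\|)$ into itself. On this ball it is Lipschitz with constant $1/2$ for both $\tn\cdot_\al$ and $\tn\cdot_0$. This yields $u_T$, and $\tn{N(u_T)}_{2\al}\le c$.

The restriction of $u_\infty$ to $[0,T]$ lies in the same ball. It satisfies \eqref{eqn:FP} up to the term with $\xi$ and two integrals over $(T,\infty)$, all of which are $O(T^{-\al})$ uniformly on $[0,T]$. Hence $\tn{u_T-u_\infty}_0\le cT^{-\al}$, and in particular $v_T\to v_\infty$. Now \eqref{eqn:profile} follows from \eqref{eqn:asym} and $\omega(T+s)/\omega(T)\to1$.
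\end{proof}

The graph of $h$ is the stable manifold. The next lemma shows that it is curved.

\begin{lemma}\label{lem:curved}
For $w\in V_s$, as $\delta\to0$,
\begin{equation}\label{eqn:h}
\begin{aligned}
 h(\delta w)&=\delta^mM(w,\dots,w)+O(\delta^{m+1}),\\
 M(w^1,\dots,w^m)&:=\Lambda^{1-\al}\int_0^\infty e^{-s\Lambda}N_m(S(s)w^1,\dots,S(s)w^m)\,ds.
\end{aligned}
\end{equation}
There is a finite linear combination $w$ of the $\fy_j$, $j>k$, with $M(w,\dots,w)\ne0$.
\end{lemma}
\begin{proof}
Let $u$ be the solution $u_\infty$ that belongs to $\delta w$. By \eqref{eqn:FP}, we have $\tn{u-\delta Sw}_0=O(\delta^2)$ and $Pu=K_\infty PN(u)$. Thus $\tn{Pu}_0\le c\tn{PN(u)}_0$. On the other hand, \eqref{eqn:lip} and Assumption \ref{ass}(iii) give
\begin{align*}
 PN(u)&=PN((I-P)u)+O(\delta\tn{Pu}_0)\\
 &=\delta^mN_m(Sw,\dots,Sw)+O(\delta^{m+1})+O(\delta\tn{Pu}_0),
\end{align*}
uniformly in time. Hence $\tn{Pu}_0=O(\delta^m)$, and \eqref{eqn:h} follows.

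Since $N_m$ is bounded and nonzero, $\langle N_m(\fy_{i_1},\dots,\fy_{i_m}),\fy_j\rangle\ne0$ for some $i_1,\dots,i_m>k$ and $j\le k$. The corresponding coefficient of $M$ is this number multiplied by
\[
 \lambda_j^{1-\al}\int_0^\infty e^{-\lambda_js}\prod_{l=1}^mE_{\al,1}(-\mu_{i_l}s^\al)\,ds>0.
\]
So the symmetric map $M$ is nonzero on the span of $\fy_{i_1},\dots,\fy_{i_m}$. By polarization, it is nonzero on the diagonal.
\end{proof}

\subsection{Failure of the energy law}
We are ready for the main result.

\begin{theorem}\label{thm:main}
Let $\al\in(0,1)$, and let Assumption \ref{ass} hold. There is a finite-dimensional space $X$, spanned by eigenvectors of $B$, with the following property. For every neighborhood of $0$ in $X$, there are solutions $u_T$ on $[0,T]$, $T\ge1$, with initial values in this neighborhood, and constants $C_1\in\mathbb R$ and $C_2,\lambda>0$, such that
\begin{equation}\label{eqn:main}
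 \lim_{T\to\infty}\frac{\En(u_T(T+s))-\En(0)}{\omega(T)^2}=e_*(s):=C_1-C_2(1-e^{\lambda s})^2,\qquad s\le0.
\end{equation}
In particular, $\En(u_T(T))>\En(u_T(T-1))$ for all large $T$.

Consequently, \eqref{eqn:law} is false for the equations \eqref{eqn:AC}--\eqref{eqn:MBE} in all cases of Lemma \ref{lem:models}, for initial data that are finite sums of Laplace eigenfunctions and arbitrarily small in $V\cap L^\infty(\Omega)$.
\end{theorem}
\begin{proof}
Take $w$ from Lemma \ref{lem:curved}, and let $X$ be spanned by $V_u$ and the eigenvectors that occur in $w$. There is $j\le k$ such that $g:=\langle h(\delta w),\fy_j\rangle\ne0$ for all small $\delta>0$. We apply Proposition \ref{prop:profile} to $\delta w$ and $\xi=-g\fy_j/\mu_j$. The initial values $v_T$ lie in $X$ and are $O(\delta)$, uniformly in $T$.

The $j$th coefficient of the limit in \eqref{eqn:profile} is $g(1-e^{\lambda_js})/\mu_j$, and the other coefficients do not depend on $s$. The form $\langle B\cdot,\cdot\rangle$ is continuous on $V$, and $G(u)=O(\|u\|^3)$. We therefore obtain \eqref{eqn:main} with $\lambda=\lambda_j$ and $C_2=g^2/(2|\mu_j|)$. For the last statement, note that all norms on $X$ are equivalent and that Laplace eigenfunctions are bounded.
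\end{proof}

In particular, the Allen--Cahn data satisfy the physical constraint $|v|\le1$. Theorem \ref{thm:main} has the following consequence for time stepping.

\begin{corollary}\label{cor:schemes}
Let $u=u_T$ be a solution from Theorem \ref{thm:main} with $T$ large. Let $U_\tau:[0,T]\to V$ be any approximations that converge to $u$ in measure as $\tau\to0$, for instance in $L^2(0,T;V)$. Let $\En_\tau$ be functionals that converge to $\En$ uniformly on a neighborhood of the trajectory. Then, for all small $\tau$, the function $\En_\tau(U_\tau(t))$ fails to be nonincreasing.
\end{corollary}
\begin{proof}
Otherwise it is nonincreasing for a sequence $\tau\to0$. Along a subsequence, $\En_\tau(U_\tau(t))\to\En(u(t))$ for almost every $t$. Being continuous, $\En(u(t))$ is then nonincreasing, a contradiction.
\end{proof}

The corollary applies to the piecewise constant interpolant of any convergent scheme, on any time grid. Thus no choice of weights, starting corrections or stabilization can give a convergent fractional Crank--Nicolson method the classical energy law.

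One may hope that some other functional of the current state decreases. The next result excludes every functional that is nondegenerate at the saddle point or, like $\En$, has a negative definite Hessian on $V_u$.

\begin{theorem}\label{thm:lyapunov}
Let $\mathcal L$ be a functional on a neighborhood of $0$ in $V$ with
\[
 \mathcal L(u)=\mathcal L(0)+\ell(u)+\tfrac12Q(u,u)+o(\|u\|^2),
\]
where $\ell$ is a bounded linear form and $Q$ is a bounded symmetric bilinear form. Suppose that $\mathcal L$ is nonincreasing along every solution that stays in this neighborhood. Then $Q(\psi,\cdot)=0$ for some nonzero $\psi\in V_u$.
\end{theorem}
\begin{proof}
First we show that $\ell=0$. For $j>k$ and $w=\pm\delta\fy_j$, we have $u_\infty(t)=\pm\delta S_j(t)\fy_j+O(\delta^2)$. Since $S_j(1)<S_j(0)$ and both signs are allowed, $\ell(\fy_j)=0$. By \eqref{eqn:profile}, the function $s\mapsto\ell(e^{s\Lambda}\xi)$ is nonincreasing for every small $\xi\in V_u$. Replacing $\xi$ by $-\xi$, we see that it is constant, hence zero.

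Let $w\in V_s$ be small and $p=B^{-1}(w+h(w))$. By \eqref{eqn:profile}, $Q(p+e^{s\Lambda}\xi,p+e^{s\Lambda}\xi)$ is nonincreasing in $s\le0$. Comparing $s=0$ with $s\to-\infty$ gives $2Q(p,\xi)+Q(\xi,\xi)\le0$ for all small $\xi\in V_u$. Therefore
\[
 Q(B^{-1}w,\xi)+Q(B^{-1}h(w),\xi)=0\qquad\text{for all }\xi\in V_u.
\]
The first term is linear in $w$ and the second is $O(\|w\|^2)$, so each vanishes. Since $B^{-1}V_s$ is dense in $V_s$, the spaces $V_s$ and $V_u$ are $Q$-orthogonal. By Lemma \ref{lem:curved}, we may choose $w$ with $\psi:=B^{-1}h(w)\neq0$. This vector lies in $V_u$ and is $Q$-orthogonal to both $V_u$ and $V_s$.
\end{proof}

Between the known law $\Dal\En(u(t))\le0$ and the false law \eqref{eqn:law} lie the inequalities $\partial_t^\beta\En(u(t))\le0$ with $\al<\beta<1$. Such an inequality means that
\[
 J(t)=\int_0^t(t-s)^{-\beta}\big(\En(u(s))-\En(v)\big)\,ds
\]
is nonincreasing.

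\begin{theorem}\label{thm:beta}
If $2\al<\beta<1$, the solutions $u_T$ of Theorem \ref{thm:main} satisfy $J(T)>J(T-1)$ for all large $T$.
\end{theorem}
\begin{proof}
Let $e(t)=\En(u_T(t))-\En(0)$, so that $|e(t)|\le c(1+t)^{-2\al}$. Let $q(r)=r^{-\beta}$ for $r<1$, and $q(r)=r^{-\beta}-(r-1)^{-\beta}$ for $r>1$. Then $|q(r)|\le cr^{-1-\beta}$ for $r\ge2$, and
\[
 J(T)-J(T-1)=\int_0^{T/2}q(r)e(T-r)\,dr+O(T^{-\beta}).
\]
We divide by $\omega(T)^2$ and use $\beta>2\al$, \eqref{eqn:main} and dominated convergence. After an integration by parts, the limit is
\[
 \int_0^\infty q(r)e_*(-r)\,dr=\int_0^\infty\frac{r^{1-\beta}-(r-1)_+^{1-\beta}}{1-\beta}\,e_*'(-r)\,dr>0.\qedhere
\]
\end{proof}

\subsection{Escape from a potential well}
A classical gradient flow never leaves a connected component of a sublevel set of its energy, and the energy never approaches its limit from below. For $\al>2/3$, both can happen for the Allen--Cahn equation.

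\begin{theorem}\label{thm:well}
Let $\al\in(2/3,1)$. Consider \eqref{eqn:AC} on a bounded Lipschitz domain with a homogeneous Dirichlet condition. Let $\kappa_1$ be the first eigenvalue of $-\Delta$, and let $\ve^2\kappa_1=1-\eta$. For every sufficiently small $\eta>0$, the following hold.
\begin{itemize}
\item[\rm(a)] There is a solution with $u(t)\to0$ and $\lim_{t\to\infty}t^{2\al}(\En(u(t))-\En(0))<0$.
\item[\rm(b)] There is a solution that visits two different connected components of $\{u\in H_0^1(\Omega):\En(u)<\En(0)\}$.
\end{itemize}
The initial values of these solutions tend to zero in $H^1(\Omega)\cap L^\infty(\Omega)$ as $\eta\to0$.
\end{theorem}
\begin{proof}
Here $k=1$, $\mu_1=-\eta$ and $\lambda:=\lambda_1=\eta^{1/\al}$. Since $\kappa_1$ is simple, $\mu_j$ is comparable to $\kappa_j$ for $j\ge2$, uniformly for small $\eta$. So \eqref{eqn:op} holds on the stable modes uniformly in $\eta$. Until the last step, all constants are independent of $\eta$.

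Let $S^0(t)$ be the operator $S(t)$ on $V_s$ for $\eta=0$. The arguments in Lemmas \ref{lem:models} and \ref{lem:curved} provide a finite combination $w\in V_s$ of eigenfunctions with
\[
 c_0:=\int_0^\infty\!\!\int_\Omega(S^0(s)w)^3\fy_1\,dx\,ds\ne0.
\]
The integral converges since $3\al>1$. Replacing $w$ by $-w$ if necessary, we assume $c_0>0$. Define
\[
 \delta=\lambda^{(3\al-2)/5},\qquad g=c_0\delta^3\lambda^{1-\al},\qquad\text{so that}\qquad g^2/\eta=c_0^2\delta .
\]
We solve \eqref{eqn:FP} with $\delta w$ in place of $w$, with $\xi=2g\fy_1/\eta$, and with $T\in[\lambda^{-2},\infty]$. Proposition \ref{prop:profile} is not uniform in $\eta$, so we need different weights.

\emph{Step 1: linear estimates.} Set
\[
 b(t)=(1+t)^{\al-1}(1+\lambda t)^{1-2\al},\qquad \varrho(t)=(1+t)^{-3\al}+\delta^5b(t)^3.
\]
Using $\lambda(1+t)\le1+\lambda t$ and $\delta^5=\lambda^{3\al-2}$ with $3\al-2>0$, we find
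\begin{equation}\label{eqn:weights}
\begin{gathered}
 b(t)\ge\lambda^{1-\al}(1+\lambda t)^{-\al},\qquad \varrho(t)\le 2(1+t)^{-1}(1+\lambda t)^{1-3\al},\\
 \int_t^\infty\varrho(s)\,ds\le c(1+\lambda t)^{1-3\al}.
\end{gathered}
\end{equation}
For a function $z(t)$ with values in $V$, define the norm
\[
 [z]=\sup_{t\le T}\frac{\|Pz(t)\|}{\delta^3b(t)}+\sup_{t\le T}\frac{(1+t)^\al\|(I-P)z(t)\|}{\delta^2}.
\]
We claim that $\|f(t)\|_W\le\delta^3\varrho(t)$ implies $[K_Tf]\le c$. The stable part is $O(\delta^3(1+t)^{-\al})$ by Lemma \ref{lem:rep}. For the unstable part, \eqref{eqn:entries} gives
\[
 |S_1(t)|\le c(1+\lambda t)^{-\al},\qquad |R_1(t)|\le ct^{\al-1}(1+\lambda t)^{-2\al}.
\]
By \eqref{eqn:weights} and $\al>1/2$, the two terms of $K_Tf$ with exponential kernels are at most $c\delta^3\lambda^{1-\al}(1+\lambda t)^{-\al}\le c\delta^3b(t)$. The convolution with $R_1$ is $O(\delta^3)$ for $t\le1$. For $t>1$, splitting it at $t/2$ gives the bound
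\[
 c\delta^3\Big(t^{\al-1}(1+\lambda t)^{-2\al}+t^\al(1+t)^{-1}(1+\lambda t)^{1-3\al}\Big)\le c\delta^3b(t).
\]
This proves the claim. Also, $\omega(T)\|\xi\|\le c\delta^3\lambda^{1-\al}(\lambda T)^{-\al}\le c\delta^3b(t)$ for $t\le T$. Hence the term with $\xi$ in \eqref{eqn:FP} has $[\cdot]$-norm at most $c$.

\emph{Step 2: the fixed point.} Write $u=\delta Sw+z$, and put $A=\delta(1+t)^{-\al}$ and $Y=\delta^3b(t)$. Then $A^3+Y^3/\delta=\delta^3\varrho$, so that $\|N(\delta Sw)\|_W\le c\delta^3\varrho$ and $A^2Y\le\delta^{1/3}\delta^3\varrho$. If $[z],[\tilde z]\le D$, the cubic form of $N$ gives
\begin{equation}\label{eqn:cubic}
\begin{aligned}
 \|N(\delta Sw+z)-N(\delta Sw+\tilde z)\|_W&\le c_D(A+Y)^2(\delta A+Y)\,[z-\tilde z]\\
 &\le c_D\,\delta^{1/3}\,\delta^3\varrho\,[z-\tilde z].
\end{aligned}
\end{equation}
By Step 1, for a fixed large $D$ and all small $\eta$, equation \eqref{eqn:FP} is a fixed point equation for a contraction of the ball $[z]\le D$. Denote the solution by $u_T$. By \eqref{eqn:v}, \eqref{eqn:cubic}, \eqref{eqn:weights} and dominated convergence, its initial value is
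\[
 v_T=\delta w+g(1+o(1))\fy_1\qquad\text{as }\eta\to0,
\]
uniformly in $T\in[\lambda^{-2},\infty]$.

\emph{Step 3: late times.} Fix $\eta$ so small that
\[
 \tfrac34g\le\langle v_T,\fy_1\rangle\le\tfrac54g\qquad\text{and}\qquad \delta^2\langle B^{-1}w,w\rangle<\frac{c_0^2\delta}{16}=\frac{g^2}{16\eta}.
\]
For this fixed $\eta$ we have $b(t)\le c(1+t)^{-\al}$. Thus \eqref{eqn:asym} applies with a right-hand side $O(t^{-2\al})$, uniformly in $T$. For $T=\infty$ it gives
\[
 \frac{\En(u_\infty(t))-\En(0)}{\omega(t)^2}\to\frac12\Big(\delta^2\langle B^{-1}w,w\rangle-\frac{\langle v_\infty,\fy_1\rangle^2}{\eta}\Big)<0,
\]
which is (a). For finite $T$ and fixed $s\le0$, it gives, as $T\to\infty$,
\[
 \frac{u_T(T+s)}{\omega(T)}=\delta B^{-1}w+\frac{2ge^{\lambda s}-\langle v_T,\fy_1\rangle}{\eta}\,\fy_1+o(1).
\]
The coefficient of $\fy_1$ is at most $-g/(4\eta)$ when $e^{\lambda s}=1/4$, and at least $3g/(4\eta)$ when $s=0$. So for large $T$, the energy is below $\En(0)$ at both times, and the two states lie on opposite sides of the hyperplane $V_s$. On $V_s$ we have $\En\ge\En(0)$, because $B$ is positive there and $G\ge0$. This proves (b).
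\end{proof}

\section{Examples and discussions}\label{sec:examples}
We first make the data in Theorem \ref{thm:main} explicit in the simplest case.

\begin{example}\label{ex:AC}
Consider \eqref{eqn:AC} on the torus. Choose an integer $n>1/\ve$, and put $\nu_j=\ve^2j^2n^2-1$. The initial data
\[
 v=a+\delta(\cos nx_1+\cos2nx_1),\qquad a\in\mathbb R,
\]
already contain counterexamples for every small $\delta>0$. Indeed, by \eqref{eqn:h}, the stable manifold is met at
\[
 a_\infty=\frac34\delta^3\int_0^\infty e^{-s}E_{\al,1}(-\nu_1s^\al)^2E_{\al,1}(-\nu_2s^\al)\,ds+O(\delta^4)>0.
\]
Theorem \ref{thm:main} selects values $a_T\to a_\infty$. The mean of $u_T$ starts at a positive value, becomes negative, and near time $T$ behaves like $-a_\infty\omega(T)(1-e^{t-T})$. The energy rises while the mean returns to zero.
\end{example}

\begin{remark}
By continuous dependence, an increase of the energy persists under small perturbations of $v$. However, the increase in Theorem \ref{thm:main} is small and occurs late, and the parameter $\xi$ enters \eqref{eqn:v} with the factor $e^{-T\Lambda}$. This suggests why simulations with typical data have not revealed it.
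\end{remark}

Next we show that saddle points are not the only obstruction to \eqref{eqn:law}.

\begin{theorem}\label{thm:convex}
Let $\al\in(0,1)$. For $\kappa>0$, consider the analytic, strictly convex energy
\[
 \En_\kappa(x,y)=\sqrt{x^2+\kappa^2}-\kappa+\tfrac12(y-x/4)^2
\]
on $\mathbb R^2$, whose minimum is zero. There are $v\in\mathbb R^2$ and $c_1>0$ such that, for all small $\kappa$, the solution of $\Dal u=-\nabla\En_\kappa(u)$, $u(0)=v$, satisfies
\[
 \En_\kappa(u(t_2))\le3\kappa\qquad\text{and}\qquad\En_\kappa(u(t_3))\ge c_1
\]
at some times $t_2<t_3$.
\end{theorem}
\begin{proof}
Let $v=(1,-\theta)$ with $\theta\in(0,1]$, and let $\kappa\le1/4$. With $\phi(x)=x/\sqrt{x^2+\kappa^2}$, the equations are
\[
 \Dal x+\phi(x)=r:=\tfrac14(y-x/4),\qquad \Dal y+y=x/4.
\]
The function $\phi$ is increasing and Lipschitz, so the first equation obeys the scalar comparison principle. Moreover, $|\phi|\le1$ and $\phi(2\kappa)=-\phi(-2\kappa)>3/4$. For $a>0$, let $X_a(t)=(1-at^\al/\Gamma(1+\al))_+$. Then $\Dal X_a=-a$ while $X_a>0$, and $-a\le\Dal X_a\le0$ afterwards. As long as $|r|\le1/2$, it follows that $X_{1/4}+2\kappa$ is a supersolution and $X_{3/2}-2\kappa$ is a subsolution. Thus
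\begin{equation}\label{eqn:xbound}
 X_{3/2}-2\kappa\le x\le X_{1/4}+2\kappa.
\end{equation}
The kernel $\rho(t)=t^{\al-1}E_{\al,\al}(-t^\al)$ is positive with integral one, and $y=-\theta E_{\al,1}(-t^\al)+\frac14\rho*x$. Hence
\begin{equation}\label{eqn:ybound}
 \tfrac14\rho*X_{3/2}-\tfrac\kappa2\le y+\theta E_{\al,1}(-t^\al)\le\tfrac14\rho*X_{1/4}+\tfrac\kappa2.
\end{equation}
These bounds give $|x|\le3/2$, $|y|\le11/8$ and $|r|\le7/16$. By continuity, they hold for all $t$.

Let $t_1$ be the first zero of $X_{1/4}$, and fix $\theta$ so small that $\theta E_{\al,1}(-t_1^\al)<\frac14(\rho*X_{3/2})(t_1)$. By \eqref{eqn:ML}, $(\rho*X_{1/4})(t)=O(t^{-1-\al})$, whereas $E_{\al,1}(-t^\al)\sim\omega(t)$. So there are $t_3>t_1$ and $c_2>0$, independent of $\kappa$, with
\[
 \tfrac14(\rho*X_{1/4})(t_3)-\theta E_{\al,1}(-t_3^\al)=-2c_2.
\]
For small $\kappa$, \eqref{eqn:ybound} yields $y(t_1)>0$ and $y(t_3)\le-c_2$. Hence $y(t_2)=0$ for some $t_2\in(t_1,t_3)$. Since $|x|\le2\kappa$ for $t\ge t_1$ by \eqref{eqn:xbound}, the assertion follows with $c_1=c_2^2/4$.
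\end{proof}

Finally, the order $\al$ in the fractional law of \cite{QuanTangYang} cannot be raised by an argument that uses only the gradient structure. The following statement complements the counterexample to \eqref{eqn:law} in \cite{Fritz}.

\begin{proposition}\label{prop:sharp}
Let $0<\al<\beta<1$. There are $\En\in C_c^\infty(\mathbb R^2)$ and a solution of $\Dal u=-\nabla\En(u)$ such that $\partial_t^\beta\En(u(t))>0$ at some time.
\end{proposition}
\begin{proof}
Choose $\psi\in C^\infty(\mathbb R)$ with $\psi=0$ on $(-\infty,0]$, $\psi'>0$ on $(0,1]$, and $\psi_\al:=\partial^\al\psi\le1/2$ on $[0,1]$. For small $\sigma>0$ and $s=(t-1)/\sigma$, let
\[
 u(t)=\Big(\frac{t^\al}{\Gamma(1+\al)}-\sigma^\al\psi(s),\ \sigma\psi(s)\Big),\qquad0\le t\le1+\sigma.
\]
This curve traces a smooth embedded arc, and $\Dal u=(1-\psi_\al(s),\sigma^{1-\al}\psi_\al(s))$. Put $e(t)=-\int_0^t\Dal u\cdot u'$. Both $e$ and $\Dal u$ are smooth functions of the arc length, and the tangential derivative of $e$ is the tangential component of $-\Dal u$. Using a tubular neighborhood and a cutoff, we find $\En\in C_c^\infty(\mathbb R^2)$ with $\En(u(t))=e(t)$ and $\nabla\En(u(t))=-\Dal u(t)$.

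We have $e'(t)=-t^{\al-1}/\Gamma(\al)$ for $t<1$, and $e'(t)\ge\frac12\sigma^{\al-1}\psi'(s)-c$ for $t>1$. Hence $\partial_t^\beta e(1+\sigma)\ge c_1\sigma^{\al-\beta}-c$, with $c_1>0$ and $c$ independent of $\sigma$. This is positive for small $\sigma$.
\end{proof}

\section{Conclusion}
For every $\al\in(0,1)$, the free energy of the time-fractional Allen--Cahn, Cahn--Hilliard and molecular beam epitaxy equations can increase. The classical energy law is therefore out of reach for any convergent scheme. A structure-preserving discretization has to aim at a law that involves the history of the solution.

Three questions are not answered here. On general domains, we have excluded the discrete set of $\ve$ for which the saddle point is degenerate. For the phase-field energies, we do not know whether $\partial_t^\beta\En(u(t))\le0$ holds when $\al<\beta\le2\al$ and $\beta<1$. We also do not know whether an Allen--Cahn solution can leave a potential well when $\al\le2/3$.

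\end{document}
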